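\documentclass[12pt,reqno,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{uq}{Question}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\title{Endpoint dimension of smooth plane dendroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth plane dendroid whose endpoint set $E(X)$ has dimension $1$. Lipham proved that $X$ contains a Bellamy dendroid or a Cantor set of arcs. We give a short, elementary proof of this theorem. The plane is used once, to tell left from right by means of a continuous logarithm of $y-x$. The argument also shows that if $X$ is a smooth plane dendroid with no Cantor set of arcs, then every hereditarily disconnected subset of $E(X)$ is zero-dimensional.
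\end{abstract}

\maketitle

\section{Introduction}

The endpoints of a smooth plane dendroid can form a space of positive dimension, and two classical examples show how. The Lelek fan \cite{lel} has a totally disconnected, $1$-dimensional endpoint set, and it contains a Cantor set of arcs. Bellamy's dendroid \cite{bel} has a connected endpoint set. Lipham \cite[Corollary 23]{lip} proved that one of these two phenomena is always present: if $X$ is a smooth plane dendroid and $E(X)$ is $1$-dimensional, then $X$ contains a Cantor set of arcs or a \textit{Bellamy dendroid}, that is, a non-degenerate smooth plane dendroid with connected endpoint set.

The proof in \cite{lip} is the only one known to us. It obtains accessibility of endpoints from colocal connectedness, and then separates endpoints by simple closed curves. This leads to almost zero-dimensionality of a hereditarily disconnected $E(X)$, once the initial point is removed. To reach dimension zero it combines a universal almost zero-dimensional space \cite{dvm}, Lavrentiev's theorem, the main theorem of \cite{bur} on Suslinian plane continua, and the main theorem of \cite{dich} on weakly $1$-dimensional spaces. The Cantor set of arcs comes from a structure theorem for non-Suslinian continua and Moore's triod theorem.

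The proof below needs none of these results, nor the Jordan curve theorem. Apart from two basic properties of smooth dendroids, it quotes only homotopy lifting for the exponential map and the sum theorem for dimension zero (\S2). Sliding $x$ and $y$ toward the initial point produces a continuous logarithm of $y-x$, and hence an open relation ``$x$ is to the left of $y$'' on each branch of $X$ (\S3). It follows that the endpoints of a smaller branch have at most two boundary points, and that a hereditarily disconnected set of endpoints has many clopen subsets (\S4). If there is no Cantor set of arcs, then only countably many non-degenerate branches start at a given height. We cut at a greater height which avoids all of their boundary points, and obtain small clopen neighborhoods (\S5). Lipham's theorem is deduced in \S6. We do not reprove the other results of \cite{lip}, such as accessibility of endpoints.

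\subsection*{Sources of ideas}
The use of a radial height function and the observation in Lemma~\ref{bel} are taken from \cite{lip}, and Lemma~\ref{sep} is a counterpart of \cite[Lemma 15]{lip}. Studying an embedding through the map $(x,y)\mapsto y-x$ is the classical deleted product method (see \cite{wu}), and continuous logarithms in plane topology go back to Eilenberg \cite{eil}. On endpoints, our relation is a continuous weak selection. Lemma~\ref{gn} is a form of the theorem of Gutev and Nogura \cite[Theorem 4.1]{gn} that components and quasicomponents agree in spaces with such a selection; we include its short proof. The idea of cutting along a set which avoids the exceptional points also underlies \cite{dich}.

\section{Fundamental notions}

All spaces are separable and metrizable, and the plane is identified with $\mathbb C$. A space is \textbf{hereditarily disconnected} if its connected subsets have at most one point, and \textbf{zero-dimensional} if its clopen subsets form a basis. We allow the empty space in both definitions.

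A \textbf{dendroid} is an arcwise connected continuum $X$ in which the intersection of any two subcontinua is connected. We write $\alpha(x,y)$ for the unique arc in $X$ from $x$ to $y$, with $\alpha(x,x)=\{x\}$. The set $E(X)$ of \textbf{endpoints} consists of the points which are not interior to any arc in $X$. The dendroid is \textbf{smooth}, with \textbf{initial point} $p$, if $x\mapsto\alpha(p,x)$ is continuous for the Hausdorff metric.

A \textbf{Cantor set of arcs} is a continuous family of pairwise disjoint arcs whose decomposition space is a Cantor set. A copy of $C\times[0,1]$, where $C$ is a Cantor set, is an example. A continuum is \textbf{Suslinian} if every family of pairwise disjoint non-degenerate subcontinua is countable.

The following four facts are quoted without proof.
\begin{itemize}
\item[(A)] A smooth dendroid with initial point $p$ has a compatible metric $d$ such that $d(p,x)<d(p,y)$ whenever $x\in\alpha(p,y)\setminus\{y\}$ \cite[Theorem 10]{ce}.
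\item[(B)] Every subcontinuum of a smooth dendroid is a smooth dendroid \cite[Corollary 6]{ce}.
\item[(C)] A map into $\mathbb C\setminus\{0\}$ which is homotopic to a constant has a continuous logarithm. This is homotopy lifting for the covering map $\exp$ \cite[Proposition 1.30]{hat}.
\item[(D)] A countable union of closed zero-dimensional subspaces is zero-dimensional \cite[Theorem 1.3.1]{eng}.
\end{itemize}

From now on $X\subset\mathbb C$ is a smooth dendroid with initial point $p$. Write $x\le y$ if $x\in\alpha(p,y)$. This is a partial order, and by smoothness it is closed in $X\times X$. Every endpoint other than $p$ is a maximal element. The \textbf{branch} at $x$ is the closed, arcwise connected set
$$X_x=\{y\in X:x\le y\}.$$

The \textbf{height} of $x$ is $h(x)=d(p,x)$, where $d$ is as in (A) and is scaled so that $h\le1$. We abbreviate $\{x\in X:h(x)\ge s\}$ to $\{h\ge s\}$, and so on. For $t\in[0,1]$ let $r_t(x)$ be the unique point of $\alpha(p,x)$ with height $\min\{t,h(x)\}$. Then $r_t(x)$ is jointly continuous in $t$ and $x$. Indeed, if $(t_n,x_n)\to(t,x)$, then each cluster point of $r_{t_n}(x_n)$ lies in $\alpha(p,x)$ and has height $\min\{t,h(x)\}$, so it equals $r_t(x)$.

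Let $K_s$ be the set of non-maximal points of height $s$. Note that $r_s(x)\in K_s$ whenever $h(x)>s$.

\begin{up}\label{cantor}
If some $K_s$ is uncountable, then $X$ contains a Cantor set of arcs.
\end{up}

\begin{proof}
The sets $r_s(\{h=s+1/n\})$, $n\ge1$, cover $K_s$. So there is $t>s$ such that the compact set $T=\{h=t\}$ has uncountable image under $r_s$. Choose an uncountable $S\subset T$ on which $r_s$ is one-to-one. After discarding countably many points, $S$ has no isolated points. By continuity of $r_s$, each closed ball of $T$ centered in $S$ contains two closed balls centered in $S$, of at most half the radius, whose images under $r_s$ are disjoint. Iterating this gives a Cantor set $C\subset T$ on which $r_s$ is one-to-one.

The map $(c,u)\mapsto r_u(c)$ is continuous on $C\times[s,t]$. It is one-to-one, because the point $r_u(c)$ determines both $u=h(r_u(c))$ and $r_s(c)=r_s(r_u(c))$. Hence it is an embedding.
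\end{proof}

\section{Left and right}

Throughout \S3 and \S4, fix a point $q\in X\setminus\{p\}$. Two points $x$ and $y$ are \textbf{incomparable} if neither $x\le y$ nor $y\le x$.

\begin{up}\label{lr}
There is a relation $\prec$ on $X_q$, open as a subset of $X_q\times X_q$, such that exactly one of $x\prec y$ and $y\prec x$ holds if $x$ and $y$ are incomparable, and neither holds otherwise.
\end{up}

\begin{proof}
Let $P$ be the set of incomparable pairs in $X_q\times X_q$. It is open because $\le$ is closed. Deform the map $(x,y)\mapsto y-x$ on $P$ in two stages:
\begin{align*}
&y-r_t(x), &&\text{as $t$ decreases from $1$ to $0$;}\\
&r_t(y)-p, &&\text{as $t$ decreases from $1$ to $h(q)$.}
\end{align*}
The first expression never vanishes because $y\notin\alpha(p,x)$. The second never vanishes because $r_t(y)\in X_q$ and $p\notin X_q$. The deformation ends at the constant $q-p$. So by (C) there is a continuous $\lambda:P\to\mathbb C$ with $\exp\lambda(x,y)=y-x$. Put
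$$\sigma(x,y)=\frac{\lambda(x,y)-\lambda(y,x)}{\pi i}.$$
Since $\exp(\pi i\,\sigma(x,y))=-1$, the values of $\sigma$ are odd integers. Moreover $\sigma$ is continuous and $\sigma(y,x)=-\sigma(x,y)$. Declare $x\prec y$ if $(x,y)\in P$ and $\sigma(x,y)>0$.
\end{proof}

\begin{ur}
We never assume that $\prec$ is transitive. The reverse of $\prec$ also satisfies Proposition~\ref{lr}, so left and right may be interchanged in what follows.
\end{ur}

\section{Separation of endpoints}

Let $Y$ be any subset of $E(X)\cap X_q$. For $x\in X_q$ define open subsets of $Y$ by
$$L(x)=\{z\in Y:z\prec x\}\quad\text{and}\quad R(x)=\{z\in Y:x\prec z\}.$$
The points of $Y$ are maximal, so any two of them are incomparable. Thus for each $a\in Y$, the sets $L(a)$, $\{a\}$ and $R(a)$ partition $Y$.

\begin{ul}\label{two}
For every $x\in X_q$, the set $Y\cap X_x$ has at most two boundary points in $Y$.
\end{ul}

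\begin{proof}
A point $z\in Y\setminus X_x$ is maximal, so it is incomparable with every point of $X_x$. In particular $Y\setminus X_x=L(x)\cup R(x)$. Since $X_x$ is connected and $\prec$ is open, each $z\in L(x)$ satisfies $z\prec w$ for all $w\in X_x$.

Take two points of $Y\cap X_x$, named so that $a\prec b$. Then $R(a)$ is a neighborhood of $b$ which misses $L(x)$. Hence at most one point of $Y\cap X_x$ is in the closure of $L(x)$. By symmetry the same is true of $R(x)$. As $Y\cap X_x$ is closed in $Y$, it has no other boundary points.
\end{proof}

\begin{ul}\label{gn}
Suppose that $Y$ is hereditarily disconnected. If $a,b\in Y$ and $a\prec b$, then there is a clopen subset $U$ of $Y$ with $a\in U\subset L(b)$.
\end{ul}

\begin{proof}
The closed set $Y\setminus(L(a)\cup R(b))$ contains $a$ and $b$. So it is the union of two disjoint non-empty closed sets $A$ and $B$, with $a\in A$. Choose $c\in B$, taking $c=b$ if $b\in B$. Then $a\prec c$, and either $c=b$ or $c\prec b$. Put
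$$U=(L(b)\cap L(c))\setminus B.$$
This set is open, and $a\in U\subset L(b)$. We check that
$$U=(L(a)\cup A)\setminus(R(b)\cup R(c)).$$
The inclusion $\subset$ holds because $Y=L(a)\cup A\cup B\cup R(b)$. Conversely, let $z$ belong to the right side. Then $z\notin B$, so $z\ne c$. Also $z\ne b$, since $b=c$ or $b\in R(c)$. As $z\notin R(b)\cup R(c)$, it follows that $z\in U$.

Finally, $L(a)\cup A=(Y\setminus R(a))\cup A$ is closed, so $U$ is closed.
\end{proof}

\begin{ul}\label{sep}
Suppose that $Y$ is hereditarily disconnected. If $e\in Y$ and $F$ is a closed subset of $X$ missing $\alpha(p,e)$, then some clopen subset of $Y$ contains $e$ and misses $F$.
\end{ul}

\begin{proof}
By compactness it suffices to find, for each $y\in F\cap X_q$, a clopen subset $U$ of $Y$ which contains $e$ and misses a neighborhood of $y$ in $X_q$. The points $e$ and $y$ are incomparable, and by symmetry we may assume $e\prec y$.

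If there is $b\in Y$ with $e\prec b\prec y$, use Lemma~\ref{gn} to get a clopen $U$ with $e\in U\subset L(b)$. If there is none, put $b=e$ and $U=Y\setminus R(e)$. This set is closed, and it is open because it equals $L(e)\cup L(y)$. In both cases $U$ misses the neighborhood $\{z\in X_q:b\prec z\}$ of $y$.
\end{proof}

\section{Dimension of endpoints}

\begin{ut}\label{main}
Let $X$ be a smooth plane dendroid which contains no Cantor set of arcs. Then every hereditarily disconnected set $S\subset E(X)$ is zero-dimensional.
\end{ut}

\begin{proof}
Every $K_s$ is countable by Proposition~\ref{cantor}. So $X$ is the union of $\{p\}$ and the countably many closed sets $X_q$ with $q\in\bigcup_{n\ge1}K_{1/n}$. By (D) it suffices to fix one such $q$ and show that $Y=S\cap X_q$ is zero-dimensional. The lemmas of \S4 apply to $Y$.

Let $e\in Y$ and let $N$ be an open neighborhood of $e$ in $X$. Since $q$ is not maximal, $h(q)<h(e)$. Choose $s\in(h(q),h(e))$ so that
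$$\alpha(p,e)\cap\{h\ge s\}\subset N.$$
Let $Z$ be the union of the boundaries in $Y$ of the sets $Y\cap X_x$, for $x\in K_s\cap X_q$. By Lemma~\ref{two}, $Z$ is countable. Choose
$$t\in(s,h(e))\setminus h(Z).$$

\smallskip

\textit{Claim 1: Each $z\in Y\cap\{h\le t\}$ belongs to a clopen subset of $Y$ which is contained in $\{h<t\}$ or in $\{h\ge s\}$.}

\smallskip

If $h(z)<t$, apply Lemma~\ref{sep} to $z$ and the closed set $\{h\ge t\}$.

If $h(z)=t$, let $x=r_s(z)\in K_s\cap X_q$ and let $F$ be the boundary of $Y\cap X_x$ in $Y$. Then $z\notin F$ by the choice of $t$. Thus $F$ is a finite set of maximal points other than $z$, and so it misses $\alpha(p,z)$. Lemma~\ref{sep} gives a clopen subset $U$ of $Y$ which contains $z$ and misses $F$. Then $U\cap X_x$ is clopen in $Y$, contains $z$, and lies in $\{h\ge s\}$.

\smallskip

\textit{Claim 2: There is a clopen subset $W$ of $Y$ with $e\in W\subset\{h\ge s\}$.}

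\smallskip

Cover $Y\cap\{h\le t\}$ by countably many clopen sets $U_1,U_2,\ldots$ as in Claim 1. Replacing $U_n$ by $U_n\setminus\bigcup_{k<n}U_k$, we may assume that they are pairwise disjoint. Let $V$ be the union of those $U_n$ which lie in $\{h<t\}$, and put $W=Y\setminus V$. Then $V$ is open, and $W$ is the union of $Y\cap\{h>t\}$ and the remaining sets $U_n$. Hence $W$ is clopen, contains $e$, and lies in $\{h\ge s\}$.

\smallskip

By the choice of $s$, the closed set $\{h\ge s\}\setminus N$ misses $\alpha(p,e)$. By Lemma~\ref{sep} it misses some clopen subset $W'$ of $Y$ containing $e$. Now $W\cap W'$ is clopen in $Y$ and $e\in W\cap W'\subset N$.
\end{proof}

The case $S=E(X)$ of the next statement is \cite[Theorem 17]{lip}.

\begin{uc}\label{sus}
In a Suslinian smooth plane dendroid $X$, every hereditarily disconnected set $S\subset E(X)$ is zero-dimensional.
\end{uc}

\begin{proof}
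A Suslinian continuum contains no Cantor set of arcs.
\end{proof}

\begin{ur}
The plane was used only in Proposition~\ref{lr}. It cannot be dispensed with, by the example of Minc and Tymchatyn presented in \cite[\S5.3]{lip}.
\end{ur}

\section{Bellamy dendroids}

The last step is the same as in \cite[Theorem 20]{lip}.

\begin{ul}\label{bel}
Let $X$ be a smooth plane dendroid. If $S\subset E(X)$ is non-degenerate and connected, then $\overline S$ is a Bellamy dendroid.
\end{ul}

\begin{proof}
By (B), $\overline S$ is a smooth plane dendroid. No point of $S$ is interior to an arc in $X$, so $S\subset E(\overline S)\subset\overline S$. A set lying between a connected set and its closure is connected.
\end{proof}

\begin{ut}[{Lipham \cite[Corollary 23]{lip}}]\label{lipham}
Every smooth plane dendroid $X$ with $\dim E(X)=1$ contains a Bellamy dendroid or a Cantor set of arcs.
\end{ut}

\begin{proof}
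Suppose that $X$ contains neither. Then $E(X)$ is hereditarily disconnected by Lemma~\ref{bel}, and hence zero-dimensional by Theorem~\ref{main}. This contradicts $\dim E(X)=1$.
\end{proof}

\section{Questions}

Our argument does not decide whether the first alternative in Theorem~\ref{lipham} can be omitted. That is the content of \cite[Question 1]{lip}.

\begin{uq}[Lipham]
Can a Bellamy dendroid be Suslinian?
\end{uq}

By Corollary~\ref{sus}, the endpoints of such an example would form a connected space in which every hereditarily disconnected subset is zero-dimensional.

\end{document}
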